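\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\te}{\otimes}
\newcommand{\cP}{\mathcal P}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[PBW-deformations of antisymmetrizer algebras]
{PBW-deformations of antisymmetrizer algebras in all dimensions and characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the PBW-deformations of $T(V)/(\wedge^NV)$ for every finite dimensional $V$ over every field. Fl{\o}ystad and Vatne did this in characteristic zero for $\dim V\geq N+2$. When $\dim V=N+1$ the deformations form an affine space if $N$ is odd, and a variety with exactly two irreducible components if $N$ is even. We parametrize these and find their dimensions in all characteristics. For larger $V$ and even $N$, the Jacobi identity is forced precisely when the characteristic does not divide $N/2$. In characteristic zero we also treat all regular algebras of dimension three with semisimple twist.
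\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a vector space of finite dimension $v$ and let $R\subseteq V^{\te N}$. Adding terms of lower degree to the relations of $A=T(V)/(R)$ produces a filtered algebra, called a {\it PBW-deformation} of $A$ when its associated graded algebra is still $A$. For the $N$-Koszul algebras of Berger \cite{Be}, the equations which the added terms must obey were found by Fl{\o}ystad and Vatne \cite{FV} and by Berger and Ginzburg \cite{BGi}, extending the quadratic case \cite{BGa,Po}. There are now such criteria without the Koszul hypothesis \cite{CS,ASS}.

Solving the equations is a separate problem. The main classification theorems of \cite{FV}, Theorems 4.1 and 4.2 there, solve them for the antisymmetrizer algebra
\[ A=T(V)/(\wedge^NV) \]
under two hypotheses: the characteristic is zero, and $v\geq N+2$. The answer involves alternating forms and, for even $N$, a Lie bracket on $V$. Our purpose is to remove both hypotheses.

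\medskip

There is nothing to solve when $v\leq N$, so the missing dimension is $v=N+1$. Berger and Taillefer \cite{BT} took up this case for even $N$, where $A$ is Calabi-Yau of dimension three. In characteristic not dividing $N!$ they characterized the deformations which come from a potential; see also \cite{Ka}. They asked whether there are others, and examined this for $N=2$. We know of no complete classification for $N\geq3$.

We give one for all $N$ and all fields. A deformation has an invariant $c\in V^*$, which for a three dimensional Lie algebra is the trace of the adjoint representation. For odd $N$ it either vanishes or is removed by translating the generators. For even $N$ every $c$ occurs, and the deformations of \cite{BT} are those with $c=0$. Those with a given $c\neq0$ correspond to the invariants of an explicit rotation. In characteristic zero they have one parameter for each necklace of length $N$ on $v$ letters, except one. In positive characteristic there may be further parameters, and we count them exactly.

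\medskip

For $v\geq N+2$ we describe the deformations over any field by a bracket and alternating forms subject to explicit identities. The description in \cite{FV} turns out to persist for odd $N$ in characteristic other than $2$, and for even $N$ in characteristic not dividing $N$. When the characteristic divides $N/2$, the bracket need not be a Lie bracket at all. As in \cite{FV}, what we classify is spaces of relations, and we do not divide out by isomorphisms.

\medskip

The method used for $v=N+1$ applies to other Artin-Schelter regular algebras of dimension three. Their deformations have been computed family by family: see \cite{LSV} for quadratic algebras, \cite[Section 8]{FV} for cubic ones, and \cite{BD} for Yang-Mills algebras. We give one description for all such algebras with semisimple twist in characteristic zero, and show that there are never more than two irreducible components.

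\medskip

Section 1 expresses the PBW-condition as one equation, valid over any field. Section 2 states the classification. Sections 3 and 4 supply the tools for $v=N+1$ and for $v\geq N+2$ respectively, and Section 5 completes the proofs. Section 6 deals with regular algebras.

\section{The antisymmetrizer algebra and the PBW-condition}

\subsection{Definitions}

Fix $N\geq2$ and a field $k$ of characteristic $p\geq0$. Let $x_1,\ldots,x_v$ be a basis of $V$ and $\xi_1,\ldots,\xi_v$ the dual basis of $W=V^*$. Write $T=\oplus T_j$ for the tensor algebra of $V$ and $E=\oplus E^q$ for the exterior algebra of $W$. For a subset $I=\{i_1<\cdots<i_q\}$ of $[v]=\{1,\ldots,v\}$ put
\[ \xi_I=\xi_{i_1}\cdots\xi_{i_q},\qquad
s_I=\sum_{\pi\in S_q}\operatorname{sgn}(\pi)\,x_{i_{\pi(1)}}\cdots x_{i_{\pi(q)}}. \]
The algebra $A$ is the quotient of $T$ by the $s_I$ with $|I|=N$. A {\it deformation} is a choice of elements $f_I\in s_I+T_{<N}$ for these $I$. Let $P$ be their span and $U=T/(P)$. It is a {\it PBW-deformation} if the natural surjection $A\to\operatorname{gr}U$ is bijective. Let $\cP$ be the set of PBW-deformations. In statements about $\cP$ as a variety we take $k$ algebraically closed.

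\medskip
\noindent{\bf Notation.} We work in the algebra $T\te E$, in which $T$ commutes with $E$. The {\it degree} of an element means its degree in $T$. Linear operators on $E$ act on the second factor. Put
\[ X=\sum_i x_i\xi_i. \]
Then $Xe=(-1)^qeX$ for $e\in E^q$, and $X^N=\sum s_I\xi_I$. So a deformation is the same as an element
\[ F=\sum_I f_I\xi_I\ \in\ X^N+T_{<N}\te E^N. \]
We view elements of $T_j\te E$ as multilinear maps $W^j\to E$. Thus $X^j$ is the map $(\eta_1,\ldots,\eta_j)\mapsto\eta_1\cdots\eta_j$. We often use that
\begin{equation}\label{cancel}
eX^j\neq0\quad\text{if } 0\neq e\in E^q \text{ and } q+j\leq v.
\end{equation}

\subsection{The PBW-condition}

In characteristic zero the next statement is \cite[Theorem 1.1]{FV} for the algebra $A$. We include a proof covering all fields.

\begin{proposition}\label{crit}
A deformation $F$ is a PBW-deformation if and only if there is a linear map $d:E^N\to E^{N+1}$ with
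\begin{equation}\label{main}
dF+XF-FX=0.
\end{equation}
The map $d$ is then unique.
\end{proposition}

\begin{proof}
The coefficients of $XF-FX$ lie in $(P)\cap T_{\leq N}$. For a PBW-deformation this space is $P$, which gives $d$. It is unique since the $f_I$ are linearly independent.

Assume (\ref{main}). Order words by length and then lexicographically, with $x_1<\cdots<x_v$. Let $m_I$ be the strictly decreasing word on a set $I$. It is the leading word of $f_I$, with a sign independent of $I$. By the diamond lemma \cite[Theorem 1.2]{Bg}, the words with no subword $m_I$, $|I|=N$, are a basis of $U$ provided the following holds. For each overlap $m=m_Ib=am_{I'}$, the element $f_Ib-af_{I'}$ is a linear combination of products $a'f_{I''}b'$ with $a'm_{I''}b'<m$.

An overlap $m$ is strictly decreasing. Suppose first that $m=m_J$ with $|J|=N+1$. The coefficient of $\xi_J$ in (\ref{main}) is a linear relation among the $f_I$ and the elements $x_if_{J\setminus i}$ and $f_{J\setminus i}x_i$ for $i\in J$, the latter two kinds having coefficients $\pm1$. Only $af_{I'}$ and $f_Ib$ have leading word $m$, and the other leading words are smaller. Since $m$ must cancel, this is the expression required. For a longer overlap, move the relation along $m$ one letter at a time and apply this case at each step.

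The argument also applies to $F=X^N$ with $d=0$, so the same words are a basis of $A$. Rewriting never increases length, and hence $\operatorname{gr}U=A$.
\end{proof}

\begin{remark}
If $v\leq N$ then $E^{N+1}=0$, and every deformation is a PBW-deformation.
\end{remark}

\section{The PBW-deformations of $T(V)/(\wedge^NV)$}

\subsection{The case $v=N+1$}

We need some notation to state the results.

\medskip
\noindent{\bf Notation.} 1. Put $f_i=(-1)^{i-1}f_{[v]\setminus i}$ and $w=s_{[v]}$. A deformation is the same as a tensor
\[ \omega=\sum_i x_if_i=w+\omega_N+\cdots+\omega_1,\qquad \omega_j\in T_j. \]
As $E^{N+1}$ has dimension one, Proposition \ref{crit} says that it is a PBW-deformation if and only if
\begin{equation}\label{char}
\sum_i x_if_i=\sum_i f_i\,\big((-1)^Nx_i+c(x_i)\big)
\end{equation}
for some $c\in W$. We call this unique $c$ the {\it character} of the deformation. The {\it translate} of a deformation by $a\in W$ is obtained by substituting $x+a(x)$ for each $x\in V$ in its relations.

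\medskip
2. Let $\rho$ be the rotation $\rho(xm)=mx$, where $x\in V$ and $m\in T$. A tensor is {\it cyclic} if it is fixed by $\rho$, and {\it anticyclic} if it is fixed by $-\rho$. A {\it necklace} is an orbit of $\rho$ on words in a basis of $V$. The cyclic tensors in $T_j$ have a basis indexed by the necklaces of length $j$, whose number is
\[ \nu(j)=\frac1j\sum_{i=1}^{j}v^{\gcd(i,j)}. \]
For $p\neq2$ the anticyclic ones have a basis indexed by the necklaces which consist of an even number of words. Let $\nu^-(j)$ be the number of these.

\medskip
3. Given $c\neq0$, put $Y=\ker c$. Choose a basis $t,y_1,\ldots,y_N$ of $V$ with $c(t)=1$ and $y_i\in Y$, and scale $y_1$ so that the antisymmetrizer of this basis is $w$. We identify the right ideal $M=YT$ with $\oplus_{r\geq1}M_r$, where $M_r=Y^{\te r}\te k[t_1,\ldots,t_r]$, by
\[ b_1t^{a_1}\cdots b_rt^{a_r}\longleftrightarrow b_1\cdots b_r\te t_1^{a_1}\cdots t_r^{a_r}\qquad(b_i\in Y). \]
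Degrees in $M$ are those of $T$. Define an operator $\gamma$ on $M$ by
\[ \gamma\big(b_1\cdots b_r\te g(t_1,\ldots,t_r)\big)=b_2\cdots b_rb_1\te g(t_r+1,t_1,\ldots,t_{r-1}), \]
and let $M^\gamma_{\leq j}$ be the space of its invariants of degree at most $j$. The polynomials
\[ u_1=t_r+1-t_1,\qquad u_i=t_{i-1}-t_i\quad(2\leq i\leq r) \]
have sum $1$, and the substitution in $\gamma$ sends $u_i$ to $u_{i-1}$, with indices modulo $r$. Write the antisymmetrizer of $y_1,\ldots,y_N$ as $s_+-s_-$, where $s_+$ and $s_-$ are the sums over the even and the odd permutations.

\medskip
4. Put $\lambda(j)=\nu(j)-1$. If $p=0$ let $\delta(j)=\lambda(j)$. If $p>0$ define $\delta$ recursively by
\begin{equation}\label{delta}
\delta(j)=\delta(j/p)+\sum_{i\geq0}\big(\lambda(j-pi)-\lambda(j/p-i)\big),
\end{equation}
where $\lambda$ and $\delta$ vanish at arguments which are not positive integers. Note that $\delta(j)=\lambda(j)$ for $j<p$.

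\begin{theorem}\label{odd}
Let $v=N+1$ with $N$ odd.

a. If $p\neq2$, the PBW-deformations are the translates by $a\in W$ of the deformations with $\omega_1,\ldots,\omega_N$ anticyclic. These data are unique, and $\cP$ is an affine space of dimension $v+\sum_{j=1}^N\nu^-(j)$.

b. If $p=2$, they are the deformations with $\omega_1,\ldots,\omega_N$ cyclic, and $\cP$ is an affine space of dimension $\sum_{j=1}^N\nu(j)$.
\end{theorem}

\begin{theorem}\label{even}
Let $v=N+1$ with $N$ even, and let $p$ be arbitrary.

a. The PBW-deformations of character $0$ are those with $\omega_1,\ldots,\omega_N$ cyclic.

b. Let $c\neq0$, and define $G_0\in M_N$ by
\[ G_0=s_+\te(u_1+u_3+\cdots+u_{N-1})+s_-\te(u_2+u_4+\cdots+u_N). \]
For each $G\in G_0+M^\gamma_{\leq N}$ there is a unique $q\in T$ with $tq-q(t+1)=\rho G-G$. The PBW-deformations of character $c$ are exactly the tensors $\omega=tq+G$.

c. The space $M^\gamma_{\leq N}$ has dimension $\delta(N)$. If $p=0$ or $p>N$, it has a basis indexed by the necklaces of length $N$ in $t,y_1,\ldots,y_N$ other than $t^N$. The basis vector of a necklace is the sum of the $y_{i_1}\cdots y_{i_r}\te u_1^{a_1}\cdots u_r^{a_r}$ over its words of the form $y_{i_1}t^{a_1}\cdots y_{i_r}t^{a_r}$.

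d. The variety $\cP$ has exactly two irreducible components: the locus $c=0$, of dimension $\sum_{j=1}^N\nu(j)$, and the closure of the locus $c\neq0$, of dimension $v+\delta(N)$.
\end{theorem}

\begin{example}
For $N=2$ the element $G_0$ gives the Lie algebra with $[t,y_2]=y_2$ and $y_1$ central. The components have dimensions $9$ and $8$. They correspond to unimodular and to non-unimodular Lie algebras, each together with a $2$-cocycle.

For $N=4$ the first component has dimension $230$. The second has dimension $179$ if $p=2$, $173$ if $p=3$, and $169$ otherwise. The data of \cite[Theorem 4.2]{FV} would have at most $50+10+5$ coefficients here. For $N=5$ and $p\neq2$ we get dimension $351$, against $36$ for the data of \cite[Theorem 4.1]{FV}. So neither of those theorems extends to $v=N+1$ as it stands.
\end{example}

\subsection{The case $v\geq N+2$}

A linear map $D:W\to E^2$ is the dual of an alternating bracket on $V$. We extend it to $E$ by $D(ee')=D(e)e'+(-1)^qeD(e')$ for $e\in E^q$. Then $D^2$ is a derivation, and $D^2=0$ is the Jacobi identity. For $m\in W$ let $D_m$ be given by $D_m\xi=m\xi$. It acts on $E^q$ as multiplication by $qm$.

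Let $\nabla=D+X$ act on $T\te E$, with $X$ multiplying from the left, and put
\[ X_j=\nabla^j(1)=X^j+\text{terms of lower degree}. \]
Let $\qb{j}{b}$ be the Gaussian binomial coefficient at $-1$. It is $0$ if $j$ is even and $b$ is odd, and $\binom{\lfloor j/2\rfloor}{\lfloor b/2\rfloor}$ otherwise.

\begin{theorem}\label{large}
Let $v\geq N+2$ and let $p$ be arbitrary. Take $D:W\to E^2$, $l\in W$ and $\Phi_i\in E^i$ for $1\leq i\leq N$. Put $\Phi_0=\Psi_0=1$ and $\Psi_i=(-1)^i\Phi_i+(D+l)\Phi_{i-1}$. Suppose that $(D+l)\Phi_N=0$ and
\begin{equation}\label{jac}
\sum_{b=0}^i\qb{N-i+b}{b}\,\Psi_{i-b}\,D^b\xi=\Phi_i\,\xi\qquad(\xi\in W,\ 1\leq i\leq N).
\end{equation}
Then
\begin{equation}\label{form}
F=\sum_{i=0}^N\Phi_iX_{N-i}
\end{equation}
is a PBW-deformation, and every PBW-deformation arises in this way. The pairs $(D,l)$ which give a fixed $F$ form one full class under $(D,l)\sim(D+D_m,\,l-Nm)$, $m\in W$. Each pair in the class determines the $\Phi_i$.
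\end{theorem}

Unless $N$ is even and $p$ divides $N/2$, the identities simplify a great deal.

\begin{corollary}\label{cases}
Let $v\geq N+2$.

a. If $N$ is odd and $p\neq2$, the PBW-deformations are
\[ F=\sum_{0\leq 2i<N}\Phi_{2i}(X+a)X^{N-1-2i}, \]
with $a\in W$ and $\Phi_2,\Phi_4,\ldots,\Phi_{N-1}$ arbitrary.

b. If $N$ is odd and $p=2$, they are $F=\sum_{i=0}^N\Phi_iX^{N-i}$, with $\Phi_1,\ldots,\Phi_N$ arbitrary.

c. If $N=2n$ and $n\neq0$ in $k$, they are
\[ F=\sum_{i=0}^n\Phi_{2i}\,\Omega^{n-i}+\sum_{i=1}^{n-1}\Phi_{2i+1}\,\Omega^{n-1-i}X,\qquad\Omega=X^2+D(X), \]
where $D^2=0$, $D\Phi_N=0$, and for $1\leq i<n$ and $\xi\in W$
\[ D\Phi_{2i}=2\Phi_{2i+1},\qquad D(\Phi_{2i+1})\,\xi+\Phi_{2i+1}\,D\xi=0. \]

d. If $N=2n$ and $n=0$ in $k$, there is a PBW-deformation for which no pair $(D,l)$ in Theorem \ref{large} has $D^2=0$.

In a, b and c the data are determined by $F$.
\end{corollary}

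\begin{remark}
For $p\neq2$ the odd forms in c are determined by the even ones, and the last condition becomes $D(\Phi_{2i}\,D\xi)=0$. This is the dual of the condition $L\circ\Phi_{2i}\circ L=0$ of \cite{FV}. So for $p=0$, parts a and c are their Theorems 4.1 and 4.2. The language of a connection $\nabla$ and its curvature $\Omega$ is modelled on the quadratic case \cite{Po}.
\end{remark}

\section{Tensors fixed by an affine rotation}

Here $v$ is arbitrary. Let $\sigma\in GL(V)$ and $c\in W$, and put $\tau(x)=\sigma(x)+c(x)$. Define $\rho_\tau:T_{\geq1}\to T$ by $\rho_\tau(xm)=m\tau(x)$, and let
\[ Z(\tau)=\{\omega\in T_{\geq1}\mid\rho_\tau\omega=\omega\}. \]
Equation (\ref{char}) says that $\omega\in Z(\tau)$ for $\sigma=(-1)^N$. Write $c_i$ for contraction with $c$ in the $i$'th tensor factor. In degree $j\geq1$ the defining equation reads
\begin{equation}\label{degj}
\omega_j-\rho_\sigma\omega_j=c_1(\omega_{j+1}).
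\end{equation}
The space $Z(\sigma)=\oplus_jZ_j(\sigma)$ is graded, and it contains the top part of every element of $Z(\tau)$.

\subsection{Translation and elimination}

The first lemma is the device used for super Yang-Mills algebras in \cite[Section 4]{BD}.

\begin{lemma}\label{transl}
Let $\sum x_if_i\in Z(\sigma+c)$, and let $f_i^a$ be the translate of $f_i$ by $a\in W$. Then $\sum x_if_i^a\in Z(\sigma+c')$, where $c'=c+a\sigma-a$.
\end{lemma}

\begin{proof}
Substitute $x+a(x)$ for $x$ in $\sum x_if_i=\sum f_i\tau(x_i)$, and move $\sum a(x_i)f_i^a$ to the right side.
\end{proof}

For the rest of this section assume that
\begin{equation}\label{split}
V=kt\oplus Y,\quad\sigma(t)=t,\quad\sigma(Y)=Y,\quad c(t)=1,\quad c(Y)=0.
\end{equation}
Define $M=YT=\oplus M_r$ as in Section 2. For $\epsilon\in\{0,1\}$ put
\[ \gamma_\epsilon(b_1\cdots b_r\te g)=b_2\cdots b_r\sigma(b_1)\te g(t_r+\epsilon,t_1,\ldots,t_{r-1}), \]
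and let $\gamma=\gamma_1$. Each $\omega\in T_{\geq1}$ is uniquely $tq+G$ with $q\in T$ and $G\in M$. We call $G$ the {\it $M$-part} of $\omega$.

\begin{proposition}\label{elim}
a. Taking the $M$-part is an isomorphism $Z(\tau)\to M^\gamma$ which preserves degree. No element of $Z(\tau)$ involves a word $t^j$.

b. Taking the $M$-part maps $Z_j(\sigma)$ onto the degree $j$ part of $M^{\gamma_0}$, with kernel $kt^j$.
\end{proposition}

\begin{proof}
The tensor $tq+G$ lies in $Z(\sigma+\epsilon c)$ if and only if
\[ tq-q(t+\epsilon)=\rho_\sigma G-G. \]
This equation is homogeneous in the number $r$ of letters from $Y$, so we may fix $r$. For $r=0$ we have $G=0$, and it says that $\epsilon q=0$.

For $r\geq1$ identify $t^{a_0}b_1t^{a_1}\cdots b_rt^{a_r}$ with $b_1\cdots b_r\te t_0^{a_0}\cdots t_r^{a_r}$. The left side is then $(t_0-t_r-\epsilon)q$. On the right side $G$ is free of $t_0$, and
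\[ \rho_\sigma(b_1\cdots b_r\te g)=b_2\cdots b_r\sigma(b_1)\te g(t_0,\ldots,t_{r-1}). \]
So $q$ exists if and only if the right side vanishes at $t_0=t_r+\epsilon$, which means that $\gamma_\epsilon G=G$. In that case $q$ is unique, being a quotient of polynomials, and $\deg(tq)\leq\deg G$. If $\epsilon=0$ and $G$ is homogeneous, then $tq$ is homogeneous of the same degree.
\end{proof}

\subsection{The invariants in characteristic zero}

Let $\partial$ act on $M_r$ as $\sum_i\partial/\partial t_i$.

\begin{proposition}\label{zero}
Let $p=0$ and let $\sigma$ be semisimple.

a. The substitution $t_i\mapsto u_i$ is an isomorphism from the degree $j$ part of $M^{\gamma_0}$ to $M^\gamma_{\leq j}$. Hence $M^\gamma_{\leq j}\cong Z_j(\sigma)/kt^j$.

b. An element $H\in M^{\gamma_0}$, homogeneous of degree $j$, is the degree $j$ part of an element of $M^\gamma_{\leq j}$ if and only if $\partial H=0$.
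\end{proposition}

\begin{proof}
On $M_r$ we have $\gamma^r=\sigma^{\te r}\te S$, where $S$ adds $1$ to every $t_i$. In bounded degree this is the Jordan decomposition of $\gamma^r$, so every $\gamma$-invariant is fixed by $S$. Since $p=0$, the polynomials fixed by $S$ are the polynomials in $u_2,\ldots,u_r$, and these are the ones killed by $\partial$.

As $\sum u_i=1$, the map $g\mapsto g(u_1,\ldots,u_r)$ is a bijection from forms of degree $j-r$ to polynomials in $u_2,\ldots,u_r$ of degree at most $j-r$. It carries $\gamma_0$ to $\gamma$. With Proposition \ref{elim} this proves a.

The condition in b is necessary because $\partial$ is homogeneous and kills $M^\gamma$. Conversely, let $H\in M_r$ satisfy it. Then $H$ is unchanged when the same scalar is added to all the $t_i$. Put $t_i'=t_i+i/r$ and $G=H(t_1',\ldots,t_r')$. The substitution in $\gamma$ sends $t_i'$ to $t_{i-1}'+1/r$, with indices modulo $r$. Therefore $\gamma G=(\gamma_0H)(t_1',\ldots,t_r')=G$, and $G$ has top part $H$.
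\end{proof}

\subsection{The invariants in characteristic $p$}

The shift $S$ now has more invariants, and the rotation may have order divisible by $p$. We split off a projective summand as in the Brauer construction for permutation modules. What remains is a smaller copy of the original problem.

\begin{proposition}\label{modp}
If $p>0$ and $\sigma=1$, then $\dim M^\gamma_{\leq j}=\delta(j)$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $B=k[U_1,\ldots,U_r]$ be a polynomial ring and $z=\sum U_i$. Put $L_r=Y^{\te r}\te B$ and $C_r=L_r[\theta]$, where $Y$, the $U_i$ and the new variable $\theta$ have degree one. Let $\gamma$ act on $C_r$ by rotating $Y^{\te r}$ and by
\[ U_i\mapsto U_{i-1}\ \ (\text{indices modulo } r),\qquad\theta\mapsto\theta+U_r. \]
The functions $u_1,\ldots,u_r,t_r$ are a basis of the affine functions of $t_1,\ldots,t_r$. So $U_i\mapsto u_i$, $\theta\mapsto t_r$ identifies the degree $j$ part of $C_r$ with $(M_r)_{\leq j}$, compatibly with $\gamma$. We must compute
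\[ \delta'(j)=\sum_{r\geq1}\dim(C_r^\gamma)_j. \]

The group $\Gamma=\mathbb Z/r$ acts on $L_r$ through $\gamma$, permuting the basis of products of a word and a monomial. Such a product encodes a word $y_{i_1}t^{a_1}\cdots y_{i_r}t^{a_r}$. As $r$ varies, the orbits correspond to the necklaces other than the powers of $t$. Hence
\begin{equation}\label{neck}
\sum_{r\geq1}\dim(L_r^\gamma)_j=\lambda(j).
\end{equation}

\medskip
{\it Step 2.} The map $\gamma^r$ fixes $L_r$ and sends $\theta$ to $\theta+z$. Its invariants are $L_r[h]$, where $h=\theta^p-z^{p-1}\theta$. To see this, expand an invariant in powers of $h$ with coefficients of degree less than $p$ in $\theta$. Each coefficient is invariant, and therefore free of $\theta$. So $\Gamma$ acts on $L_r[h]$, and
\[ \gamma h=h+\kappa,\qquad\kappa=U_r^p-z^{p-1}U_r. \]
If $p\nmid r$, the filtration by degree in $h$ splits over $k\Gamma$, and
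\[ \dim(C_r^\gamma)_j=\sum_{i\geq0}\dim(L_r^\gamma)_{j-pi}. \]

\medskip
{\it Step 3.} Let $r=pr'$. Write $L_r=L'\oplus L''$, where $L'$ is spanned by the basis vectors fixed by $\gamma^{r'}$ and $L''$ by the others. Write $B=B'\oplus B''$ in the same way. The basis vectors of $L''$ and $B''$ have stabilizers of order prime to $p$, so these are projective $k\Gamma$-modules. Moreover
\[ B'=k[e_1,\ldots,e_{r'}],\qquad e_i=U_iU_{i+r'}\cdots U_{i+(p-1)r'}, \]
and multiplication by $B'$ preserves both $L'$ and $L''$.

Since $(p-1)!=-1$, we have $\kappa=e_{r'}+\kappa''$ with $\kappa''\in B''$. The trace $\sum_{i=0}^{r-1}\gamma^i\kappa=\gamma^rh-h$ is zero, and hence so is the trace of $\kappa''$. In a projective $k\Gamma$-module the kernel of the trace is the image of $\gamma-1$. So $\kappa''=\gamma b-b$ for some $b\in B''$ of degree $p$. The element $h'=h-b$ satisfies $\gamma h'=h'+e_{r'}$, and we get a decomposition of $k\Gamma$-modules
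\[ L_r[h]=L'[h']\oplus L''[h']. \]

The words of length $r$ fixed by $\gamma^{r'}$ are the $p$'th powers of words of length $r'$. Send a word to its $p$'th power, $U_i$ to $e_i$, and $\theta$ to $h'$. This gives $\gamma$-equivariant isomorphisms $L_{r'}\to L'$ and $C_{r'}\to L'[h']$ which multiply degrees by $p$. The filtration of $L''[h']$ by degree in $h'$ has projective quotients, so it splits. Therefore
\[ \dim(C_r^\gamma)_j=\dim(C_{r'}^\gamma)_{j/p}
+\sum_{i\geq0}\Big(\dim(L_r^\gamma)_{j-pi}-\dim(L_{r'}^\gamma)_{j/p-i}\Big). \]
Summing over all $r$ and using (\ref{neck}), we see that $\delta'$ obeys the recursion (\ref{delta}).
\end{proof}

\section{Results on maps into the exterior algebra}

Throughout this section $v\geq N+2$.

\begin{proposition}\label{first}
Let $d:E^N\to E^{N+1}$ be linear, and suppose that
\begin{equation}\label{quad}
\xi\eta\,d(\xi\eta u)=0\qquad(\xi,\eta\in W,\ u\in E^{N-2}).
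\end{equation}
Then $d$ is the restriction of $D+l$ for some $D:W\to E^2$ and $l\in W$. The pairs with this property are the $(D+D_m,\,l-Nm)$ for $m\in W$.
\end{proposition}

\begin{proof}
Every operator $D+l$ satisfies (\ref{quad}), so we may subtract such operators from $d$. Polarizing (\ref{quad}) in $\xi$ and then in $\eta$ gives
\begin{gather}
\xi'\eta\,d(\xi\eta u)+\xi\eta\,d(\xi'\eta u)=0,\label{pol1}\\
\xi'\eta'd(\xi\eta u)+\xi\eta'd(\xi'\eta u)+\xi'\eta\,d(\xi\eta'u)+\xi\eta\,d(\xi'\eta'u)=0.\label{pol2}
\end{gather}

{\it Step 1.} By (\ref{quad}), $\xi_J$ can occur in $d(\xi_I)$ only if $|I\setminus J|\leq1$. Fix distinct indices $a,b,e$. For an $(N-1)$-set $K$ avoiding them, let $\mu(K)$ be the coefficient of $\xi_a\xi_b\xi_K$ in $d(\xi_e\xi_K)$. Consider two such sets $K_0\cup i$ and $K_0\cup i'$. Apply (\ref{pol1}) with $\xi=\xi_i$, $\xi'=\xi_{i'}$, $\eta=\xi_e$ and $u=\xi_{K_0}$. The coefficient of the monomial supported on $K_0\cup\{a,b,e,i,i'\}$ shows that $\mu(K_0\cup i)=\mu(K_0\cup i')$. So $\mu$ is constant.

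Subtract the map $D$ which sends $\xi_e$ to $\mu\,\xi_a\xi_b$ and kills the other basis vectors. This clears the coefficients just considered and changes no others. After doing so for all $a<b$ and $e$ we have
\[ d(\xi_I)=\sum_{a\notin I}\phi_a(I)\,\xi_a\xi_I. \]

{\it Step 2.} Fix $a$ and consider $\phi=\phi_a$, a function on the $N$-subsets of $[v]\setminus a$. Let $i,i',j,j'$ be distinct elements of $[v]\setminus a$, and $K$ an $(N-2)$-subset avoiding them. In (\ref{pol2}), applied to $\xi_i,\xi_{i'},\xi_j,\xi_{j'}$ and $\xi_K$, the monomial containing $\xi_a$ gives
\begin{equation}\label{second}
\phi(K\cup\{i,j\})-\phi(K\cup\{i',j\})-\phi(K\cup\{i,j'\})+\phi(K\cup\{i',j'\})=0.
\end{equation}
We claim that $\phi(I)=l_a+\sum_{i\in I}b_{ai}$ for suitable scalars. Functions of this form satisfy (\ref{second}).

Fix a set $I_0$ and elements $i_0\in I_0$ and $j_0\notin I_0\cup a$. Write $I_{ij}$ for $I_0$ with $i\in I_0$ replaced by $j\notin I_0\cup a$. Setting $b_{ai_0}=0$, we can choose in turn the $b_{aj}$, the remaining $b_{ai}$ and $l_a$ so that the formula holds at $I_0$, at all $I_{i_0j}$ and at all $I_{ij_0}$. By (\ref{second}) with $K=I_0\setminus\{i,i_0\}$ it then holds at every $I_{ij}$. If $|I\setminus I_0|\geq2$, then (\ref{second}) relates $I$ to three sets closer to $I_0$, and the claim follows by induction.

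Thus $d=D+l$ with $l=\sum l_a\xi_a$ and $D\xi_i=\sum_{a\neq i}b_{ai}\xi_a\xi_i$.

\medskip
{\it Step 3.} Suppose that $D+l$ vanishes on $E^N$. The coefficient of $\xi_a\xi_b$ in $D\xi_e$, for distinct $a,b,e$, is the constant $\mu$ of Step 1, and so it is zero. Hence $D\xi_i=\sum_{a\neq i}b_{ai}\xi_a\xi_i$, and $l_a+\sum_{i\in I}b_{ai}=0$ whenever $a\notin I$. Since $v-1>N$, the scalar $b_{ai}=m_a$ is independent of $i$. So $D=D_m$ and $l=-Nm$, where $m=\sum m_a\xi_a$. Conversely, every such pair vanishes on $E^N$.
\end{proof}

\begin{proposition}\label{mult}
Let $1\leq j\leq N$. Let $\beta:W^j\to E^N$ be multilinear and $h:W\to E^{N+1-j}$ linear. Suppose that for all $\eta_0,\ldots,\eta_j\in W$
\[ \eta_0\,\beta(\eta_1,\ldots,\eta_j)-\beta(\eta_0,\ldots,\eta_{j-1})\,\eta_j+h(\eta_j)\,\eta_0\cdots\eta_{j-1}=0. \]
Then $\beta=\Phi X^j$ for some $\Phi\in E^{N-j}$.
\end{proposition}

\begin{proof}
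We first show by induction on $i$ that $\eta_i\beta(\eta_0,\ldots,\eta_{j-1})=0$ for $0\leq i<j$. Multiply the hypothesis by $\eta_i$. The third term vanishes. So does the first, trivially if $i=0$ and by induction otherwise. Thus $\eta_i\beta(\eta_0,\ldots,\eta_{j-1})\in E^{N+1}$ is killed by every $\eta_j$, and it is zero by (\ref{cancel}).

Next let $1\leq q\leq N$, and let $\alpha:W\to E^q$ be linear with $\eta\alpha(\eta)=0$ for all $\eta$. Then $\alpha(\xi_i)=\sum_{J\not\ni i}\phi_{J,i}\xi_J\xi_i$. The polarized identity $\xi_i\alpha(\xi_{i'})+\xi_{i'}\alpha(\xi_i)=0$ shows that $\phi_{J,i}$ is independent of $i\notin J$. So $\alpha(\eta)=\Phi\eta$ for some $\Phi\in E^{q-1}$, which is unique by (\ref{cancel}).

Applying this to the last argument of $\beta$, we get
\[ \beta(\eta_1,\ldots,\eta_j)=\beta'(\eta_1,\ldots,\eta_{j-1})\,\eta_j. \]
The map $\beta'$ is multilinear by uniqueness, and by (\ref{cancel}) its values are again killed by each of its arguments. Repeating this step proves the proposition.
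\end{proof}

\section{Proof of Theorems \ref{odd}, \ref{even} and \ref{large}}

We begin with $v=N+1$, and use Section 3 with $\sigma=(-1)^N$. Note that $w\in Z_{N+1}(\sigma)$. So the PBW-deformations of character $0$ are those with $\omega_j\in Z_j(\sigma)$ for all $j$. The map $c\mapsto c_1(w)$ is injective, so by (\ref{degj}) the character is a linear function of $\omega_N$. Hence $\cP$ is isomorphic to the variety of pairs $(c,\omega)$ satisfying (\ref{char}).

When $\sigma=1$ and $c\neq0$, condition (\ref{split}) holds. Sorting the terms of $w$ by the position of $t$, we find that its $M$-part is
\begin{equation}\label{wM}
(s_+-s_-)\te\Lambda,\qquad\Lambda=\sum_{i=1}^N(-1)^it_i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{odd}]
If $p\neq2$, translation by $a$ changes the character $c$ to $c-2a$, by Lemma \ref{transl}. So each PBW-deformation is in exactly one way a translate of one of character $0$. This proves a.

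If $p=2$ then $\sigma=1$. Suppose $\omega$ has character $c\neq0$. The component of its $M$-part in $M_N$ is (\ref{wM}) plus an element of $Y^{\te N}$. By Proposition \ref{elim} this is fixed by $\gamma^N$, which adds $1$ to each $t_i$. But that changes $\Lambda$ to $\Lambda-1$, since $N$ is odd. So $c=0$, which proves b.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Part a has been noted above.

b. As $N$ is even, rotation interchanges $s_+$ and $s_-$. The substitution in $\gamma$ interchanges the two sums of $u_i$ in $G_0$. So $\gamma G_0=G_0$. The two sums are $1+\Lambda$ and $-\Lambda$, so the top part of $G_0$ is (\ref{wM}).

By Proposition \ref{elim}.a, $G_0$ is the $M$-part of some $\omega^0\in Z(\tau)$ of degree $N+1$. The top part of $\omega^0$ and the tensor $w$ both lie in $Z_{N+1}(\sigma)$. They have the same $M$-part, and neither involves $t^{N+1}$. By Proposition \ref{elim}.b they are equal. So $\omega^0$ is a PBW-deformation of character $c$. The others are obtained by adding elements of $Z(\tau)$ of degree at most $N$, and Proposition \ref{elim}.a and its proof describe these as stated.

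c. The dimension is given by Propositions \ref{zero}.a and \ref{modp}. In any characteristic the listed vectors are invariant. They are independent because $g\mapsto g(u_1,\ldots,u_r)$ is injective on forms of a fixed degree. There are $\lambda(N)$ of them, and this equals $\delta(N)$ if $p=0$ or $p>N$.

d. The locus $\cP_0$ where $c=0$ is closed, and by a it is an affine space of the stated dimension. For $c\neq0$, equation (\ref{char}) is a system of inhomogeneous linear equations in $\omega_1,\ldots,\omega_N$ whose coefficients are polynomial in $c$. By b and c it is solvable and of constant rank. So $\cP_1=\cP\setminus\cP_0$ is a bundle of affine spaces over $W\setminus0$, and is irreducible of dimension $v+\delta(N)$.

It remains to see that $\cP_0$ is not contained in the closure of $\cP_1$. Equation (\ref{degj}) for $j=1$ says that $c_1(\omega_2)=0$. So the matrix of $\omega_2\in V\te V$ is singular on $\cP_1$, and hence on its closure. But $\cP_0$ contains $w+\sum x_i^2$.
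\end{proof}

We turn to $v\geq N+2$.

\begin{proof}[Proof of Theorem \ref{large}]
{\it Step 1.} Fix any $D$ and $l$, and for $G\in T\te E^N$ put
\[ \Theta(G)=(\nabla+l)G-GX. \]
Then $\Theta(F)=0$ is equation (\ref{main}) with $d=D+l$. We compute $\Theta(F_\Phi)$, where $F_\Phi$ is the sum (\ref{form}) for arbitrary $\Phi_1,\ldots,\Phi_N$.

For $e\in E^q$ we have $\nabla(eG)=D(e)G+(-1)^qe\nabla G$. It follows that $\nabla^2(eG)=D^2(e)G+e\nabla^2G$, and so
\[ \nabla^{2a}(eG)=\sum_b\binom ab D^{2b}(e)\,\nabla^{2a-2b}G. \]
Apply this to $\xi\in W$ and to $\nabla\xi=D\xi-\xi X$. For either parity of $j$ we obtain
\begin{equation}\label{binom}
\nabla^j\xi=\sum_{b=0}^j(-1)^{j-b}\qb jb\,D^b(\xi)\,X_{j-b}.
\end{equation}
Since $\nabla$ commutes with right multiplication by $T$, we have
\[ X_{j+1}=\nabla^j(X)=\sum_s\nabla^j(\xi_s)\,x_s. \]
Furthermore
\begin{align*}
(\nabla+l)F_\Phi&=(D+l)\Phi_N+\sum_{a=0}^N\Psi_aX_{N+1-a},\\
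F_\Phi X&=\sum_{i=0}^N\sum_s(-1)^{N-i}\Phi_i\,\xi_sX_{N-i}\,x_s.
\end{align*}
Let $J_i(\xi)\in E^{i+1}$ be the left side of (\ref{jac}) minus the right side. Insert (\ref{binom}) with $j=N-a$ and collect the terms with $a+b=i$. Those with $i=0$ cancel, leaving
\begin{equation}\label{theta}
\Theta(F_\Phi)=(D+l)\Phi_N+\sum_{i=1}^N\sum_s(-1)^{N-i}J_i(\xi_s)\,X_{N-i}\,x_s.
\end{equation}
With Proposition \ref{crit} this proves that the stated identities are sufficient.

If $i$ is the least index with $J_i\neq0$, then (\ref{theta}) has degree exactly $N-i+1$. Indeed its part in that degree is the map
\[ (\eta_0,\ldots,\eta_{N-i})\mapsto(-1)^{N-i}J_i(\eta_{N-i})\,\eta_0\cdots\eta_{N-i-1}, \]
which is nonzero by (\ref{cancel}). In particular $\Theta(F_\Phi)=0$ implies all the stated identities.

\medskip
{\it Step 2.} Let $F$ be a PBW-deformation, with $d$ as in (\ref{main}), and let $\beta$ be its part of degree $N-1$. In degree $N$, equation (\ref{main}) says that
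\[ d(\eta_1\cdots\eta_N)+\eta_1\beta(\eta_2,\ldots,\eta_N)-\beta(\eta_1,\ldots,\eta_{N-1})\eta_N=0. \]
Multiplying by $\eta_1\eta_N$ gives (\ref{quad}). By Proposition \ref{first} we may write $d=D+l$. Fix any such pair, so that $\Theta(F)=0$.

\medskip
{\it Step 3.} Suppose that $F$ is not of the form $F_\Phi$. Choose the $\Phi_i$ so that $G=F-F_\Phi$ has the least possible degree $j$. Then $j<N$. Also $j\geq1$, since a term of degree $0$ can be absorbed into $\Phi_N$.

Now $\Theta(F_\Phi)=-\Theta(G)$ has degree at most $j+1$, so $J_i=0$ for $i<N-j$ by Step 1. If $G_j$ is the top part of $G$, the terms of degree $j+1$ give
\[ XG_j-G_jX+(-1)^j\sum_sJ_{N-j}(\xi_s)X^jx_s=0. \]
This is the hypothesis of Proposition \ref{mult}, so $G_j=\Phi X^j$ with $\Phi\in E^{N-j}$. Adding $\Phi$ to $\Phi_{N-j}$ removes the top part of $G$, a contradiction.

Hence $F=F_\Phi$, and the identities hold by Step 1. The $\Phi_i$ are unique by (\ref{cancel}). The assertion about the pairs $(D,l)$ follows from the uniqueness of $d$ and Proposition \ref{first}.
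\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
Let $N$ be odd. Then (\ref{jac}) for $i=1$ reads $D\xi=(\Phi_1-\Psi_1)\xi$. So exactly one pair in the class of $F$ has $D=0$. For this pair $X_j=X^j$, and the identities become $\Psi_i=\Phi_i$ and $l\Phi_N=0$. That is,
\[ l\Phi_{2i}=2\Phi_{2i+1},\qquad l\Phi_{2i+1}=0\qquad(0\leq 2i<N). \]
If $p\neq2$ they say that $\Phi_{2i+1}=a\Phi_{2i}$ with $a=l/2$. If $p=2$ they say that $l=0$. This proves a and b.

Let $N=2n$. Replacing $D$ by $D+D_m$ changes the part of $X_N$ of degree $N-1$ by
\[ \sum_{q=0}^{N-1}X^{N-1-q}\,qm\,X^q=\big(1-2+3-\cdots+(N-1)\big)mX^{N-1}=nmX^{N-1}. \]
For fixed $F$ it therefore changes $\Phi_1$ by $-nm$. If $n\neq0$ in $k$, exactly one pair in the class has $\Phi_1=0$. For this pair, (\ref{jac}) with $i=1$ gives $l=0$, and with $i=2$ it gives $nD^2\xi=0$. So $D^2=0$, and $\nabla^2$ is left multiplication by $\Omega$. Thus $X_{2a}=\Omega^a$ and $X_{2a+1}=\Omega^aX$. The identities (\ref{jac}) reduce to
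\[ \Psi_{2i+1}=\Phi_{2i+1},\qquad(\Psi_{2i+2}-\Phi_{2i+2})\,\xi+\Psi_{2i+1}D\xi=0, \]
which are the conditions in c.

Finally let $n=0$ in $k$, so that $v\geq6$. Put $D\xi_4=\xi_1\xi_2$ and $D\xi_5=\xi_3\xi_4$, and let $D$ kill the other basis vectors. Then $D^2\xi_5=-\xi_1\xi_2\xi_3$ and $D^3(W)=0$. Take $l=0$ and $\Phi_i=0$ for $i\geq1$. The identities read $\qb Ni D^i\xi=0$, and they hold since $\qb N1=0$ and $\qb N2=n=0$. So $X_N$ is a PBW-deformation. For every $m\in W$,
\[ (D+D_m)^2\xi_5=-\xi_1\xi_2\xi_3+D(m)\,\xi_5+m\,\xi_3\xi_4, \]
which is nonzero modulo $\xi_4$ and $\xi_5$. This proves d.
\end{proof}

\begin{remark}
If $N=2p^a$ with $a\geq1$, then $\qb Ni=0$ in $k$ for $0<i<N$. So $\nabla^N(1)$ is a PBW-deformation for every bracket with $D^N(W)=0$, a weakening of the Jacobi identity.
\end{remark}

\section{PBW-deformations of regular algebras of dimension three}

In this section $p=0$, and $A=T/(R)$ is an $N$-Koszul algebra of the following kind. The space $(V\te R)\cap(R\te V)$ is spanned by one tensor
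\[ w=\sum_ix_ig_i=\sum_ig_i\,\sigma(x_i), \]
where $g_1,\ldots,g_v$ is a basis of $R$ and $\sigma\in GL(V)$. We call $\sigma$ the {\it twist}. Every $N$-homogeneous algebra of global dimension three which satisfies the Gorenstein condition of Artin and Schelter has this form, whatever its growth \cite{AS,DV}.

A deformation is given by relations $f_i\in g_i+T_{<N}$, or by $\omega=\sum x_if_i$. By \cite[Theorem 1.1]{FV} it is a PBW-deformation if and only if $\sum x_if_i-\sum f_i\sigma(x_i)$ lies in the span of the $f_i$. This means that $\omega\in Z(\sigma+c)$ for some $c\in W$. As before, this character $c$ is unique and is a linear function of $\omega_N$.

We assume that $\sigma$ is semisimple, and do not treat other twists. Then $W=W_0\oplus W_1$, where $W_0$ is the kernel and $W_1$ the image of $a\mapsto a\sigma-a$. Define a linear subspace
\[ C=\{c\in W_0\mid c_2(w)+c_3(w)+\cdots+c_{N+1}(w)=0\}. \]

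\begin{theorem}\label{regular}
Every PBW-deformation of $A$ is in exactly one way the translate by an element of $W_1$ of a PBW-deformation with character in $C$. Those of character $0$ are the $w+\omega_N+\cdots+\omega_1$ with $\omega_j\in Z_j(\sigma)$. For each nonzero $c\in C$, those of character $c$ form a nonempty affine space of dimension $\dim Z_N(\sigma)-1$.

If $C=0$, then $\cP$ is an affine space of dimension $v+\sum_{j=2}^N\dim Z_j(\sigma)$. Otherwise this affine space is an irreducible component of $\cP$, and there is exactly one other, of dimension $\dim W_1+\dim C+\dim Z_N(\sigma)-1$.
\end{theorem}

\begin{proof}
The map $a\mapsto a\sigma-a$ is bijective on $W_1$. By Lemma \ref{transl}, a unique translation from $W_1$ brings the character into $W_0$. The case $c=0$ is clear from (\ref{degj}).

Let $0\neq c\in W_0$. The hyperplane $Y=\ker c$ is $\sigma$-stable and has a stable complement, so (\ref{split}) holds. Let $H$ be the $M$-part of $w$. By Propositions \ref{elim} and \ref{zero}.b, $w$ is the top part of an element of $Z(\sigma+c)$ if and only if $\partial H=0$ and $w$ does not involve $t^{N+1}$. We show that this is equivalent to the vanishing of $Q=\sum_{i=1}^Nc_{i+1}(w)$.

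On $T_{N+1}$ we have $c_1\rho_\sigma^i=\rho_\sigma^ic_{i+1}$ for $0\leq i\leq N$. We also have $c_{N+1}\rho_\sigma=c_1$, because $c\sigma=c$. With $q=c_1(w)$ these give $c_{i+1}(w)=\rho_\sigma^{-i}q$ and $\rho_\sigma^{-N}q=q$. So $Q\in Z_N(\sigma)$. The $M$-part of $Q$ is $\partial H$, and its coefficient of $t^N$ is $N$ times the coefficient of $t^{N+1}$ in $w$. The equivalence now follows from Proposition \ref{elim}.b.

Thus the characters in $W_0$ which occur are those in $C$. For nonzero $c\in C$, Propositions \ref{elim}.a and \ref{zero}.a identify the differences of deformations of character $c$ with $Z_N(\sigma)/kt^N$. As in the proof of Theorem \ref{even}.d, these deformations form an irreducible bundle over $C\setminus0$.

Take the product of each of the two families with $W_1$, and note that $\dim Z_1(\sigma)=\dim W_0$. This gives the stated dimensions. The first family is closed. The second is its complement and has smaller dimension. So when $C\neq0$, neither lies in the closure of the other.
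\end{proof}

\begin{example}
Consider the cubic algebras of \cite[Section 8]{FV}. In type E the twist is $\operatorname{diag}(1,\zeta)$, with $\zeta$ a primitive cube root of unity. Here $Z_2(\sigma)=kx^2$ and $Z_3(\sigma)=kx^3$, and $C=0$ because $w$ involves $x^4$. This accounts for the four parameters found there.

In type $S_1$ with $\alpha=1$ we have $\sigma=1$ and
\[ w=x^2y^2+xy^2x+y^2x^2+yx^2y+a(xyxy+yxyx). \]
The tensor $Q$ is
\[ (2+a)\big(c(x)(xy^2+yxy+y^2x)+c(y)(x^2y+xyx+yx^2)\big). \]
So $\cP$ is an affine space of dimension $9$ unless $a=-2$, when a second component of dimension $5$ appears. This explains the exceptional value met in \cite{FV}.
\end{example}

\end{document}
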